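\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\sprod}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\right)}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\swrz}{\mathcal{S}}
\newcommand{\Kir}{\mathcal{K}}
\newcommand{\Whit}{\mathcal{W}}
\newcommand{\Bil}{\mathcal{B}}
\newcommand{\Com}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
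\newcommand{\bs}{\backslash}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The greatest common divisor of local Rankin--Selberg integrals for Speh representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the fractional ideal spanned by the Lapid--Mao zeta integrals, and by their counterparts in unequal rank,
for $\Sp(\pi,m)\times\Sp(\pi',m)$, where $\pi$ and $\pi'$ are arbitrary irreducible generic representations of $p$-adic general linear groups.
In the unitarizable case it is generated by $\prod_{i=0}^{m-1}L(s-i,\pi\times\pi')$, as Lapid and Mao expected.
In general it is generated by an explicit factor which may have fewer poles.
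The proof compares the zeta integrals with a standard intertwining operator.
We also prove two conjectures of Lapid and Mao, on the Kirillov--Shalika model and on invariant bilinear forms, and disprove a third.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\pi$ and $\pi'$ be irreducible generic representations of $\GL_n$ and $\GL_{n'}$ over a $p$-adic field.
Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS} defined $L(s,\pi\times\pi')$ as the greatest common divisor of a family of integrals of Whittaker functions,
and computed it in terms of the classification of $\pi$ and $\pi'$.

For $n'=n$, Lapid and Mao \cite{LM} extended these integrals to the Speh representations $\sigma=\Sp(\pi,m)$ and $\sigma'=\Sp(\pi',m)$ of $\GL_{mn}$,
with the Shalika model in place of the Whittaker model.
Besides a functional equation and the unramified computation, they proved that the integrals become entire after division by
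\begin{equation}\label{eq: prod}
\prod_{i=0}^{m-1}L(s-i,\pi\times\pi').
\end{equation}
They left the greatest common divisor undetermined, and expected it to be \eqref{eq: prod} when $\pi$ and $\pi'$ are unitarizable.
Atobe, Kondo and Yasuda \cite{AKY} developed the case $n'=n-1$ in their work on newforms.
They found the greatest common divisor when the Speh representation of smaller rank is unramified, and left the general case open.
More recently, Kaplan \cite{Kap} bounded the functions in the Shalika model and applied this to the convergence of a family of integrals extending that of \cite{LM}.

In this paper we compute the greatest common divisor for all $m$, all $n\ge n'$ and all generic $\pi$, $\pi'$ (Theorem \ref{thm: main}).
The answer is a factor $L_m(s,\pi\times\pi')$ defined by linear algebra.
The supercuspidal supports of $\pi$ and $\pi'$ give, for each $s$, a filtered vector space with a nilpotent operator $T$, and the order of the pole of $L_m$ at $s$ is
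\[
\dim\ker\big(T:E_{\ge0}/E_{\ge m}\rightarrow E_{\ge1}/E_{\ge m+1}\big).
\]
If $\pi$ and $\pi'$ are unitarizable then $T$ is homogeneous of degree one and $L_m$ is \eqref{eq: prod}.
In general $L_m$ can have fewer poles. This happens already for $n=n'=m=2$, in an example left undecided in \cite{LM}.

The main step is a relation between the Shalika model and matrix coefficients (Theorem \ref{thm: key}).
Multiply a matrix coefficient of $\sigma$ by a Schwartz function on square matrices and take the Shalika--Fourier coefficient of the product.
We show that the resulting functions span the same space as the products of a function in the Shalika model and a Schwartz function of the last $m$ rows.
The proof takes place on $\GL_{2mn}$ and rests on the vanishing of certain twisted Jacquet modules of $\Sp(\pi,2m)$.
It follows that the zeta integrals have the same poles as the standard intertwining operator on $\sigma\abs{\det}^s\times\sigma'^\vee$.
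For $n=2$ and $n'=1$, a comparison of such integrals with integrals of matrix coefficients goes back to Friedberg and Jacquet \cite{FJ}.

The poles of intertwining operators are much better understood than those of the zeta integrals.
For Speh representations they were studied by M\oe glin--Waldspurger \cite{MW2} and Luo \cite{Luo}.
Droschl \cite{Dr1} expressed their orders through modules over the preprojective algebra, for a class which includes the ladder representations (see also \cite{Dr2}).
His theorem covers, in a different form, the orders that we need, and we claim no novelty for that part.
We compute them directly in order to obtain the formula above.

A second theme is the restriction of $\sigma$ to the stabilizer $D$ of $m$ independent vectors.
We prove that a function in the Shalika model is determined by its restriction to $D$ (Proposition \ref{prop: inj}), and that every $D$-invariant bilinear form
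on $\sigma\times\sigma^\vee$ is $\GL_{mn}$-invariant (Corollary \ref{cor: bern}).
These are Conjectures 3.15 and 4.6 of \cite{LM}.\footnote{All numbered references to \cite{LM} are to the arXiv version of June 2018.}
The first was proved there for approximately tempered $\pi$, and for $m=1$ the second is a theorem of Bernstein \cite{Ber}.
Conjecture 4.7 of \cite{LM} predicts a unique $D$-invariant form on $\sigma\times\sigma'$ for every $\sigma'$.
We prove this when $L_m$ is holomorphic at $s=m$, and give a counterexample without that condition for every $n\ge2$ and $m\ge1$.

The paper is arranged as follows.
In \S\ref{sec: hom} we recall the structure of $\Sp(\pi,m)$ and define $L_m$.
In \S\ref{sec: int} we express intertwining operators through matrix coefficients and compute their poles.
In \S\ref{sec: models} we prove the injectivity of restriction to $D$ and the relation with matrix coefficients.
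The main theorem is deduced in \S\ref{sec: zeta}.
Invariant forms are treated in \S\ref{sec: forms}, and \S\ref{sec: ex} works out the example mentioned above.
We do not address the archimedean and global theories, or the question raised in \cite{LM} about the length of the restriction of $\sigma$ to a parabolic subgroup.

\section{$m$-homogeneous representations}\label{sec: hom}

\subsection{Notation}
Let $F$ be a non-archimedean local field of characteristic $0$ with residue field of size $q$, and let $\psi$ be a non-trivial character of $F$.
Put $G_k=\GL_k(F)$, $\nu=\abs{\det}$ and $R=\C[q^{\pm s}]$.
We write $\Mat_{k,l}$ for the $k\times l$ matrices over $F$, $\Mat_k=\Mat_{k,k}$, and $\swrz(X)$ for the locally constant, compactly supported functions on $X$.

Representations are smooth and complex. A representation $\alpha$ of $G_a$ has degree $a$. Its contragredient is $\alpha^\vee$,
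and its normalized Jacquet module of type $(k,a-k)$ is $J_k(\alpha)$.
Normalized parabolic induction is denoted by $\times$, and the coinvariants for a character $\theta$ of a unipotent group $U$ by $\alpha_{U,\theta}$.
Suppose that $\alpha$ is irreducible. We write $d_\alpha(\rho)$ for the multiplicity of $\rho$ in its supercuspidal support.
We call $\tau$ a \emph{left factor} of $\alpha$ if some $J_k(\alpha)$, $0\le k\le a$, has an irreducible subquotient $\tau\otimes\omega$.
A left factor of a left factor of $\alpha$ is a left factor of $\alpha$.

\subsection{Ladder representations}
A \emph{line} is a set $\{\rho\nu^a:a\in\Z\}$ with $\rho$ irreducible and supercuspidal.
Once $\rho$ is fixed, we write $[a,b)$ for the segment $\{\rho\nu^a,\dots,\rho\nu^{b-1}\}$, which is empty if $a=b$.
Let $Z(\m)$ be the irreducible representation attached to a multisegment $\m$ by Zelevinsky \cite{Zel}.
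A \emph{ladder} is a representation $\alpha=Z(\sum_{i=1}^t[a_i,b_i))$ in which $(a_i)$ and $(b_i)$ are strictly increasing.
By Kret--Lapid \cite{KL},
\begin{equation}\label{eq: KL}
\bigoplus_kJ_k(\alpha)=\bigoplus_{\substack{c_1<\dots<c_t\\a_i\le c_i\le b_i}}Z\Big(\sum_i[a_i,c_i)\Big)\otimes Z\Big(\sum_i[c_i,b_i)\Big).
\end{equation}
In particular, these Jacquet modules are semisimple and the left factors of a ladder are ladders.

A product of ladders is irreducible provided that, for any two of them, either they lie on different lines or every segment of one occurs in the other.
This follows from \cite[Lemmas 6.17 and 6.21]{LMi1} (quoted in \cite[Lemma 2.1]{LM}), after cutting each ladder wherever two consecutive segments are unlinked.
In particular, $\alpha\times\alpha$ is irreducible for every ladder $\alpha$.

\subsection{Layers}
Fix $m\ge1$ and let $\Delta_\rho=\{\rho\nu^{\frac{1-m}2},\dots,\rho\nu^{\frac{m-1}2}\}$.
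For an irreducible generic representation $\pi$ of $G_n$, the $m$-homogeneous representation attached to it in \cite{LM} is
\[
\sigma=\Sp(\pi,m)=Z\Big(\sum_\rho d_\pi(\rho)\Delta_\rho\Big).
\]
The \emph{layers} of $\pi$ are the non-empty sets $\{\rho\in\ell:d_\pi(\rho)\ge k\}$. They are indexed by a line $\ell$ and an integer $k\ge1$, so the same set may occur more than once.
For a layer $A$ let $\sigma_A$ be the ladder $Z(\sum_{\rho\in A}\Delta_\rho)$. Layers on the same line are nested. Hence
\begin{equation}\label{eq: layers}
\text{$\sigma$ is the product of the $\sigma_A$, and $\sigma\times\sigma$ is irreducible.}
\end{equation}

Let $E_\pi$ be the vector space whose basis is the disjoint union of the layers. Order each line by $\rho<\rho\nu$.
Let $T_\pi$ be the operator which takes an element of a layer to the next element of that layer, and the last element to $0$.

Let $\pi'$ be an irreducible generic representation of $G_{n'}$ and let $s\in\C$.
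We say that a basis vector $\rho\otimes\rho'$ of $E_\pi\otimes E_{\pi'}$ has degree $d\in\Z$ at $s$ if $\rho'\nu^s\simeq\rho^\vee\nu^d$.
Let $E_{\ge d}(s)$ be the span of the basis vectors which have a degree at $s$, and whose degree is at least $d$.
The operator $T=T_\pi\otimes1+1\otimes T_{\pi'}$ maps $E_{\ge d}(s)$ to $E_{\ge d+1}(s)$. Put
\[
o_m(s)=\dim\ker\big(T:E_{\ge0}(s)/E_{\ge m}(s)\rightarrow E_{\ge1}(s)/E_{\ge m+1}(s)\big).
\]
This depends only on $q^s$ and is zero for all but finitely many values of $q^s$. We define
\[
L_m(s,\pi\times\pi')=\prod_{s_0}(1-q^{s_0-s})^{-o_m(s_0)},
\]
with one factor for each value of $q^{s_0}$.

Write $\pi$ as a product of essentially square-integrable representations.
As in \cite{LM}, $\pi$ is called \emph{approximately tempered} if the real exponents of any two factors differ by less than $1$.
Unitarizable generic representations have this property.

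\begin{lemma}\label{lem: AT}
We have $L_1(s,\pi\times\pi')=L(s,\pi\times\pi')$.
If no layer of $\pi$ or $\pi'$ has two consecutive elements $\rho$, $\rho\nu^j$ with $2\le j\le m$, then $L_m(s,\pi\times\pi')$ is equal to \eqref{eq: prod}.
This is the case if $\pi$ and $\pi'$ are approximately tempered.
\end{lemma}

\begin{proof}
The maximal segments contained in the layers are pairwise unlinked, so they are the segments of the essentially square-integrable factors of $\pi$.
For $m=1$ only the part of $T$ of degree one matters. Thus $L_1$, like $L$, is multiplicative over pairs of such segments.
For segments of lengths $k$, $k'$ with last elements $\rho$, $\rho'$, the Clebsch--Gordan rule shows that $\ker T$ has dimension one in each of the top $\min(k,k')$ degrees and is zero in the others.
The poles of $L(s,\rho\times\rho')$ are simple and occur where $\rho'\nu^s\simeq\rho^\vee$.
So the pair contributes $\prod_{0\le j<\min(k,k')}L(s-j,\rho\times\rho')$ to $L_1$, in agreement with \cite[\S8]{JPSS}.

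Under the second hypothesis, it is again only the part of degree one that matters, and so $o_m(s)=\sum_{i=0}^{m-1}o_1(s-i)$.
Finally, if $\pi$ is approximately tempered then two of its segments on the same line have centers at distance $0$ or $\frac12$.
They are therefore nested, and the layers are segments.
\end{proof}

\section{Intertwining operators}\label{sec: int}

\subsection{}
Let $\alpha$ and $\beta$ be irreducible of degrees $a$ and $b$. Let $P$ be the standard parabolic subgroup of type $(a,b)$, and let $\bar P$ be its opposite,
with unipotent radical $\bar U=\{\bar u(y)=\sm I0yI:y\in\Mat_{b,a}\}$.
Realizing the target by induction from $\bar P$, we have the standard intertwining operator
\[
M_{\alpha,\beta}(s):\alpha\nu^s\times\beta\rightarrow\beta\times\alpha\nu^s,\qquad M_{\alpha,\beta}(s)\F(g)=\int_{\bar U}\F(\bar ug)\ d\bar u.
\]
It converges for $\operatorname{Re}s\gg0$ and becomes polynomial in $q^{\pm s}$ after multiplication by a non-zero element of $R$ \cite[\S IV.1]{Wal}.
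Let $r(\alpha,\beta)\ge0$ be the order of the pole of $M_{\alpha,\beta^\vee}(s)$ at $s=0$. (Note the contragredient.)
The order at $s_0$ is then $r(\alpha,\beta\nu^{s_0})$. Passing to the adjoint gives $r(\alpha,\beta)=r(\beta,\alpha)$.

We need three known facts. The first two are due to Kang--Kashiwara--Kim--Oh (see \cite{KKKO}), in the form given in \cite[Lemma 2.3 and Corollary 2.4]{LMi2}.
\begin{enumerate}
\item[(M1)] If $\alpha=\alpha_1\times\alpha_2$ then $r(\alpha,\beta)=r(\alpha_1,\beta)+r(\alpha_2,\beta)$.
\item[(M2)] If $\alpha\times\alpha$ is irreducible then $\alpha\times\beta$ has a unique irreducible subrepresentation.
It is the image of the leading Laurent coefficient of $M_{\beta,\alpha}(s)$ at $s=0$.
\item[(M3)] Let $\kappa(\alpha)=\frac12\sum_\rho(d_\alpha(\rho)-d_\alpha(\rho\nu))^2$. Then $r(\alpha,\alpha^\vee)\ge\kappa(\alpha)$, with equality if $\alpha\times\alpha$ is irreducible.
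\end{enumerate}
To see (M3), recall that the composition of the operators in the two directions is a scalar, which is multiplicative over the supercuspidal supports.
For a supercuspidal pair $(\rho,\rho')$ it has a double pole at $0$ if $\rho'\simeq\rho$, a simple zero if $\rho'\simeq\rho\nu^{\pm1}$, and neither otherwise (see \cite[\S4]{Dr1}).
For $(\alpha,\alpha)$ it therefore has a pole of order $2\kappa(\alpha)$.
This is at most $2r(\alpha,\alpha^\vee)$, with equality if the leading coefficient of $M_{\alpha,\alpha}$ is invertible.
Note that $\kappa(\alpha)>0$ if $a>0$.

\subsection{Integrals of matrix coefficients}
Assume that $a\ge b$. For $\Phi\in\swrz(\Mat_{b,a})$, $v\in\alpha$ and $w\in\beta$, let $\F_{\Phi,v,w}\in\alpha\nu^s\times\beta$ be the section which is supported in $P\bar U$
and takes the value $\Phi(y)v\otimes w$ at $\bar u(y)$. Write $y=(h,X)$ with $h\in\Mat_b$. If $h$ is invertible then
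\[
\bar u(h^{-1},h^{-1}X)\,w_{a,b}=\begin{pmatrix}-h&-X&I\\0&I&0\\0&0&h^{-1}\end{pmatrix}\bar u(h,X),\qquad
w_{a,b}=\begin{pmatrix}0&0&I_b\\0&I_{a-b}&0\\I_b&0&0\end{pmatrix}.
\]
With a suitable Haar measure $dh$ on $G_b$, a change of variables gives
\begin{equation}\label{eq: Mform}
M_{\alpha,\beta}(s)\F_{\Phi,v,w}(w_{a,b})=\int_{G_b}\int_{\Mat_{b,a-b}}\Phi(h,X)\ \alpha\sm{-h}{-X}0Iv\otimes\beta(h^{-1})w\ \abs{\det h}^{s-\frac{a-b}2}\ dX\ dh.
\end{equation}
For matrix coefficients $f$ of $\alpha$ and $f'$ of $\beta$, and for $\Phi\in\swrz(\Mat_b)$, put
\[
Y(f,f',\Phi,s)=\int_{G_b}f(\diag(h,I_{a-b}))f'(h)\Phi(h)\abs{\det h}^{s-\frac{a-b}2}\ dh.
\]
On a bounded set of matrices, a matrix coefficient is $O(\abs{\det}^{-c})$ for some $c$. Thus $Y$ converges for $\operatorname{Re}s\gg0$.
Let $\mathcal Y(\alpha,\beta)$ be the $R$-module spanned by these integrals. It contains $1$.
The next lemma is an instance of an argument of Rallis (see \cite[\S4]{Sha}).

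\begin{lemma}\label{lem: rallis}
$\mathcal Y(\alpha,\beta)$ is a fractional ideal of $R$. The maximal order of pole of its elements at $s_0$ is $r(\alpha,\beta\nu^{s_0})$.
\end{lemma}

\begin{proof}
Apply \eqref{eq: Mform} to $(\alpha,\beta^\vee)$ and pair it with vectors of $\alpha^\vee\otimes\beta$.
Matrix coefficients are left invariant under an open subgroup, so the integral over $X$ is a finite sum, with a single term if $\Phi$ is concentrated near $X=0$.
Hence the resulting functions of $s$ span $\mathcal Y(\alpha,\beta)$.

It remains to see that the leading coefficient $M^*$ of $M_{\alpha,\beta^\vee}$ at $s_0$ satisfies $M^*\F_{\Phi,v,w}(w_{a,b})\ne0$ for some data.
The sections $\F_{\Phi,v,w}$ span a $\bar P$-stable subspace which generates the induced representation. Thus $M^*\F\ne0$ for some $\F$ in this subspace.
The function $M^*\F$ cannot vanish on the dense set $\bar Pw_{a,b}\bar P$, and translating $\F$ by $\bar P$ gives the claim.
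\end{proof}

Let $\Com(\alpha,\beta)$ be the set of left factors $\tau$ of $\alpha$ such that $\tau^\vee$ is a left factor of $\beta$.

\begin{lemma}\label{lem: common}
We have $r(\alpha,\beta)\ge\max\{\kappa(\tau):\tau\in\Com(\alpha,\beta)\}$, with equality if $\alpha$ and $\beta$ are ladders.
\end{lemma}

\begin{proof}
By symmetry we may assume that $a\ge b$. Let $0\le k\le b$.
By Casselman's theorem \cite[\S4]{Cas} and the Cartan decomposition of $G_k$, for each matrix coefficient $f$ of $\alpha$ there is a matrix coefficient $f_k$ of $J_k(\alpha)$ with
\[
f(\diag(h,I))=\abs{\det h}^{\frac{a-k}2}f_k(h,I)\quad\text{for all $h\in G_k$ close to $0$ in $\Mat_k$.}
\]
Every matrix coefficient of $J_k(\alpha)$ arises in this way.
Among the functions $f_k(\cdot,I)$ are the matrix coefficients of all left factors of degree $k$.
If $\alpha$ is a ladder then, by semisimplicity, each $f_k(\cdot,I)$ is a sum of such coefficients. The same applies to $\beta$.

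Near the point $\diag(0_k,I_{b-k})$ of $\Mat_b$ use the coordinates $\sm IX0I\sm h00d\sm I0{X'}I$.
Fix $f$, $f'$ and let $\Phi=\phi(h)\chi(X,d,X')$ be supported sufficiently close to this point.
On the support of $\Phi$ the values of $f$ and $f'$ depend only on $h$, and the Haar measure of $G_b$ is $\abs{\det h}^{k-b}$ times a product of Haar measures. Hence
\begin{equation}\label{eq: local}
Y(f,f',\Phi,s)=c\int_{G_k}f_k(h,I)f'_k(h,I)\phi(h)\abs{\det h}^s\ dh,
\end{equation}
where $c$ is a positive multiple of $\int\chi$.

Let $\tau$ and $\tau'$ be left factors of $\alpha$ and $\beta$ of degree $k$.
They have central characters, so dilating the Schwartz function changes their integrals $Y$ only by units of $R$.
Therefore \eqref{eq: local} gives $\mathcal Y(\tau,\tau')\subset\mathcal Y(\alpha,\beta)$, and so $r(\tau,\tau')\le r(\alpha,\beta)$. With (M3), this proves the inequality.

Now let $\alpha$ and $\beta$ be ladders. Every point of $\Mat_b$ is a two-sided translate of some $\diag(0_k,I_{b-k})$.
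By a partition of unity and \eqref{eq: local}, $Y(f,f',\Phi,s)$ lies in the sum of the ideals $\mathcal Y(\tau,\tau')$ over pairs of left factors of equal degree $k\le b$.
Only $k<b$ is needed if $\Phi(0)=0$.
Choose such a pair with $r(\tau,\tau')=r(\alpha,\beta)=:r$ and with $k$ minimal. If $k=0$ then $r=0$ and we are done.
Otherwise, apply the last observation to the ladders $\tau$ and $\tau'$.
By minimality, the coefficient of $s^{-r}$ in their integrals $Y$ vanishes whenever $\Phi(0)=0$.
So it is $\Phi(0)$ times a non-zero bilinear form in the two matrix coefficients, and this form is invariant under simultaneous right translation.
Thus $\tau'\simeq\tau^\vee$, and $r=\kappa(\tau)$ by (M3).
\end{proof}

\subsection{}
Let $\pi$ and $\pi'$ be irreducible and generic, $\sigma=\Sp(\pi,m)$ and $\sigma'=\Sp(\pi',m)$.

\begin{proposition}[cf.~\cite{Dr1}]\label{prop: order}
For all $s$ we have $r(\sigma,\sigma'\nu^s)=o_m(s)$. If $\pi'=\pi^\vee$ then $o_m(m)=0$.
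\end{proposition}

\begin{proof}
Replacing $\pi'$ by $\pi'\nu^s$, we may take $s=0$. By \eqref{eq: layers}, (M1) and the symmetry of $r$, both sides are sums over pairs of layers $(A,A')$. Fix such a pair.
Both contributions vanish unless the lines of $A$ and $A'$ are dual to each other. In that case write
\[
\sigma_A=Z\Big(\sum_{a\in\sA}[a,a+m)\Big),\qquad\sigma_{A'}^\vee=Z\Big(\sum_{b\in\sB}[b-m,b)\Big)
\]
with finite sets $\sA,\sB\subset\Z$. For $z\in\Z$ let $\lambda(z)=\#\{a\in\sA:a\le z\}-\#\{b\in\sB:b\le z\}$. The steps of $\lambda$ are $0$ or $\pm1$.

An \emph{arch} is a real interval $I=[x,y]$ with integer endpoints $x<y$ such that $\lambda(x-1)=\lambda(y)<\lambda(z)$ for $x\le z<y$. Equivalently,
\[
\sA\cap I=\{a_1<\dots<a_t\},\quad\sB\cap I=\{b_1<\dots<b_t\},\quad a_1=x<y=b_t,\quad a_{i+1}\le b_i\ \ (i<t).
\]
Then $a_i<b_i$ for all $i$, and an integer $z\in I$ satisfies $a_i\le z<b_i$ for exactly $\lambda(z)-\lambda(y)$ indices $i$.
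Call $I$ \emph{short} if $b_i-a_i\le m$ for all $i$.
By the first description, two arches are nested or disjoint. Moreover, each $z\in I$ with $\lambda(z)>\lambda(z-1)$ is the left endpoint of a unique arch, and that arch lies in $I$.
An arch contained in a short arch is short. Indeed, $b_i$ is the $(\lambda(a_i)-\lambda(y))$-th element of $\sB$ greater than $a_i$, and $\lambda(y)$ can only increase when we pass to a smaller arch.
We show that both contributions are equal to the number of short arches.

By \eqref{eq: KL}, the elements of $\Com(\sigma_A,\sigma_{A'})$ are the representations $\tau=Z(\sum_i[a_i,b_i))$ with the following properties.
The sequences $a_i\in\sA$ and $b_i\in\sB$ are strictly increasing, $1\le b_i-a_i\le m$, and the union of the real intervals $[a_i,b_i]$ meets $\sA$ only in the $a_i$ and meets $\sB$ only in the $b_i$.
(The last condition is the strict monotonicity of the cutting points in \eqref{eq: KL}, for the two ladders.)
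The connected components of this union form an arbitrary family of disjoint short arches.
Since the steps of $d_\tau$ are $0$ or $\pm1$, the number $\kappa(\tau)$ counts its upward steps. So it counts the arches contained in a member of the family.
The maximum is attained for the family of maximal short arches, and Lemma \ref{lem: common} shows that $r(\sigma_A,\sigma_{A'})$ is the number of short arches.

On the other side, the basis vector indexed by $(a,b)\in\sA\times\sB$ has degree $m-(b-a)$.
So the source of $T$ has basis $\{(a,b):1\le b-a\le m\}$ and its target has basis $\{(a,b):0\le b-a<m\}$.
We have $T(a,b)=(a^+,b)+(a,b^-)$, where $a^+$ is the successor of $a$ in $\sA$, $b^-$ is the predecessor of $b$ in $\sB$, and terms which are undefined or outside the target are omitted.
The bipartite graph of $T$ is a disjoint union of paths. A path contributes $1$ to $\dim\ker T$ if both its ends are in the source, and $0$ otherwise.
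A path of the first kind has the form
\[
(a_1,b_1),\ (a_2,b_1),\ (a_2,b_2),\ \dots,\ (a_t,b_t),
\]
where the $a_i$ are consecutive in $\sA$, the $b_i$ are consecutive in $\sB$, $1\le b_i-a_i\le m$ and $a_{i+1}\le b_i$.
That it cannot be extended means that $b_1^-<a_1$ and $a_t^+>b_t$, whenever these are defined. Such paths are the same as short arches.

Finally, if $\pi'=\pi^\vee\nu^m$ then $\sA$ and $\sB$ parametrize two layers of $\pi$ on the same line. One contains the other, so $\lambda$ is monotone and there are no arches.
\end{proof}

\section{The models}\label{sec: models}

\subsection{}
In this section $\pi$ has degree $n$, $G=G_{mn}$ and $\sigma=\Sp(\pi,m)$.
Let $U'=U'_n$ be the unipotent radical of the standard parabolic subgroup with $n$ blocks of size $m$, and let $\Psi(u)=\psi(\sum_i\tr u_{i,i+1})$ in block notation.
Let $\eta=\eta_n=(0\ I_m)\in\Mat_{m,mn}$ and $D=D_n=\{p\in G:\eta p=\eta\}$.
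These differ from the objects in \cite{LM} by a permutation of the basis.
We use the right Haar measure on $D$ for which
\begin{equation}\label{eq: fibre}
\int_G\varphi(g)\abs{\det g}^m\ dg=\int_{\Mat_{m,mn}}\int_D\varphi(pg_x)\ dp\ dx,\qquad\eta g_x=x.
\end{equation}

The first two facts below are due to M\oe glin--Waldspurger \cite[I.16 and II.2]{MW1}, and to Varma \cite{Var} in residual characteristic $2$.
They reflect that the largest nilpotent orbit in the wave front set of $\sigma$ has $m$ Jordan blocks of size $n$. The third is \cite[Lemma 3.11 and Corollary 3.12]{LM}.
\begin{enumerate}
\item[(S1)] $\dim\Hom_{U'}(\sigma,\Psi)=1$. The image of $\sigma$ in $\Ind_{U'}^G\Psi$ is the Shalika model $\Whit^\Psi(\sigma)=\{W_v:v\in\sigma\}$.
\item[(S2)] Let $U$ be the unipotent radical of a standard parabolic subgroup. Let $e$ be a matrix whose non-zero blocks lie immediately below the diagonal, and let $\theta(u)=\psi(\tr eu)$.
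If $\sigma_{U,\theta}\ne0$ then $e^n=0$.
\item[(S3)] The compactly induced representation $\ind_{U'}^D\Psi$ is irreducible and is contained in $\Whit^\Psi(\sigma)|_D$.
\end{enumerate}

We also use the Zelevinsky model. This is the realization of $\sigma$ in the representation induced from the character $u\mapsto\psi(\sum_{n\nmid i}u_{i,i+1})$ of the upper unitriangular group.
By \cite[\S3.1]{LM}, if $W$ is in this model then
\begin{equation}\label{eq: rest}
h\mapsto\abs{\det h}^{-\frac n2}W(\diag(h,I_n))\ \text{ is in the Zelevinsky model of }\Sp(\pi,m-1)\nu^{-\frac12}.
\end{equation}

The following is \cite[Conjecture 3.15]{LM}. The proof borrows the open orbit from the proof of \cite[Proposition 4.3]{LM}, and uses a theorem of Zelevinsky where that proof uses Bernstein's.

\begin{proposition}\label{prop: inj}
The map $v\mapsto W_v|_D$ is injective on $\sigma$.
\end{proposition}

\begin{proof}
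For this proof we order the basis as in \cite{LM}, so that $D$ is the stabilizer of the row vectors $e_n,e_{2n},\dots,e_{mn}$.
By \cite[Lemma 3.10]{LM}, one passes from the Shalika model to the Zelevinsky model by integrating left translates by elements of $D$.
So it suffices to show that if $W$ is in the Zelevinsky model and $W|_D=0$ then $W=0$.

Let $Q'$ be the group of matrices $\sm h*0u$ with $h\in G_{(m-1)n}$ and $u\in G_n$ upper unitriangular.
By \eqref{eq: rest} and induction on $m$, applied to the right translates of $W$ by $D$, the function $W$ vanishes on $Q'D$. (For $m=1$ this is trivial.)
Let $P_1$ be the stabilizer of $e_{mn}$. An element $p\in P_1$ lies in $Q'D$ if and only if the vectors $e_{in}p^{-1}$, $i<m$, have independent projections to the first $(m-1)n$ coordinates.
Hence $Q'D$ is dense in $P_1$, and $W|_{P_1}=0$.

By \cite[6.8 and 8.1]{Zel}, the highest derivative $\sigma^{(n)}$ is irreducible, and every non-zero $P_1$-submodule of $\sigma$ has a non-zero $n$-th derivative.
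Such a submodule therefore maps onto $\sigma^{(n)}$. The functional $W\mapsto W(1)$ factors through $\sigma^{(n)}$, so it cannot vanish on such a submodule. Thus $W=0$.
\end{proof}

\begin{lemma}\label{lem: image}
The operator $M_{\sigma,\sigma}(s)$ is holomorphic at $s=m$, and the image of $M_{\sigma,\sigma}(m)$ is isomorphic to $\Sp(\pi\nu^{m/2},2m)$.
\end{lemma}

\begin{proof}
Holomorphy is part of Proposition \ref{prop: order}. By \eqref{eq: layers} and (M2), it remains to embed $\Sp(\pi,2m)$ in $\sigma\nu^{-m/2}\times\sigma\nu^{m/2}$.
Let $W$ be in the Zelevinsky model of $\Sp(\pi,2m)$. It is left invariant under the unipotent radical of type $(mn,mn)$. Put
\[
W^\flat(g_1,g_2)=\abs{\det g_1^{-1}g_2}^{\frac{mn}2}W(\diag(g_1,g_2)),\qquad g_1,g_2\in G.
\]
Iterating \eqref{eq: rest}, we see that $W^\flat(\cdot,g_2)$ is in the Zelevinsky model of $\sigma\nu^{-m/2}$.
Let $j$ be antidiagonal with entries alternately $1$ and $-1$.
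The automorphism $g\mapsto j\,{}^tg^{-1}j^{-1}$ preserves the character defining the model, exchanges the two blocks, and takes an irreducible representation to its contragredient.
So the same statement for $\pi^\vee$ shows that $W^\flat(g_1,\cdot)$ is in the Zelevinsky model of $\sigma\nu^{m/2}$.
By admissibility, $W^\flat$ lies in the tensor product of the two models. Frobenius reciprocity gives the embedding.
\end{proof}

\subsection{}
By Proposition \ref{prop: inj} and (S3), the vectors $v$ with $W_v|_D\in\ind_{U'}^D\Psi$ form an irreducible $D$-submodule $\Kir(\sigma)\simeq\ind_{U'}^D\Psi$.
For $\sigma^\vee$ we use the character $\Psi^{-1}$.
By Frobenius reciprocity and (S1), a $D$-invariant form on $\sigma\times\Kir(\sigma^\vee)$, or on $\Kir(\sigma)\times\sigma^\vee$, is unique up to a scalar.
The canonical pairing is non-zero on both. So we can normalize the models in such a way that
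\begin{equation}\label{eq: pair}
\sprod v{v^\vee}=\int_{U'\bs D}W_v(p)W_{v^\vee}(p)\ dp\qquad\text{if $v\in\Kir(\sigma)$ or $v^\vee\in\Kir(\sigma^\vee)$.}
\end{equation}
Let $K_0$ be a compact open subgroup of $D$, with Haar measure $dk$ of volume $1$.
Projecting a multiple of its characteristic function to $\ind_{U'}^D\Psi$, we obtain $w\in\Kir(\sigma)$ such that
\begin{equation}\label{eq: delta}
\sprod w{v^\vee}=\int_{K_0}W_{v^\vee}(k)\ dk\qquad\text{for all }v^\vee\in\sigma^\vee.
\end{equation}
The same holds with $\sigma$ and $\sigma^\vee$ interchanged.

\begin{lemma}\label{lem: cpt}
For $W\in\ind_{U'}^D\Psi$ and $W'\in\ind_{U'}^D\Psi^{-1}$, the function $c(p)=\int_{U'\bs D}W(gp)W'(g)\ dg$ on $D$ is compactly supported.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$ then $D$ is trivial. Let $n>1$ and regard $G_{m(n-1)}$ as a subgroup of $D$.
Choose a compact set $\Omega\subset G_{m(n-1)}$ such that $W$ and $W'$ are supported in $U'\Omega$.
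By \eqref{eq: fibre}, up to a constant, $c\sm hX0I=\int c_h(x)\psi(\tr xX)\ dx$, where $c_h\in\swrz(\Mat_{m,m(n-1)})$ is supported in $\eta_{n-1}\Omega$ and
\[
c_h(\eta_{n-1}g)=\int_{U'_{n-1}\bs D_{n-1}}W(pgh)W'(pg)\abs{\det pg}^{-m}\ dp.
\]
Suppose that this is non-zero for some $g\in\Omega$. Then $gh=p'g'$ with $p'\in D_{n-1}$ and $g'\in\Omega$.
The integral is the value at $p'$ of a function of the same kind as $c$, for $n-1$, and only finitely many such functions occur as $g,g'$ range over $\Omega$.
By induction $p'$, and hence $h$, is confined to a compact set. For such $h$ there are finitely many functions $c_h$, so $X$ is bounded as well.
\end{proof}

\subsection{Relation to matrix coefficients}
Let $\swrz(\sigma)$ be the span of the functions $\Phi f$ on $G$, where $\Phi\in\swrz(\Mat_{mn})$ and $f$ is a matrix coefficient of $\sigma$.
This space is stable under left and right translations, and under multiplication by locally constant functions on $\Mat_{mn}$.
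Each $H\in\swrz(\sigma)$ is bi-invariant under an open subgroup, and is compactly supported on $\{g:\abs{\det g}\ge\epsilon\}$ for every $\epsilon>0$. So we may define
\[
H^\Psi(g)=\int_{U'}H(ug)\Psi(u)^{-1}\ du.
\]

\begin{theorem}\label{thm: key}
The space $\{H^\Psi:H\in\swrz(\sigma)\}$ is the span of the functions $g\mapsto W(g)\phi(\eta g)$, where $W\in\Whit^\Psi(\sigma)$ and $\phi\in\swrz(\Mat_{m,mn})$.
\end{theorem}

The proof is based on the following vanishing statement. For $\Phi\in\swrz(\Mat_{mn})$ and $z\in\Mat_{mn,m}$ let $\Phi_z(y)=\Phi(y)\psi(\tr z\eta y)$.

\begin{lemma}\label{lem: vanish}
Let $v\in\sigma$, $w\in\Kir(\sigma)$ and $\Phi\in\swrz(\Mat_{mn})$. Then $M_{\sigma,\sigma}(m)\F_{\Phi_z,v,w}=0$ for all $z$ outside a compact set.
\end{lemma}

\begin{proof}
Write $M=M_{\sigma,\sigma}(m)$ and let $\Sigma$ be its image.
For $\xi\in\Mat_{mn}$ let $\psi_\xi(\bar u(y))=\psi(\tr\xi y)$ and $\hat\Phi(\xi)=\int\Phi(y)\psi(-\tr\xi y)\ dy$.
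The group $\bar U$ acts on the sections by translating $\Phi$.
Hence the class of $M\F_{\Phi,v,w}$ in $\Sigma_{\bar U,\psi_\xi}$ is $\hat\Phi(\xi)\mu_\xi(v,w)$, for a bilinear map $\mu_\xi$ which is independent of $\Phi$.
Let $\mathcal O=\{\xi:\mu_\xi(v,w)=0\}$.

The set $\mathcal O$ is open. Indeed, a vector has class $0$ in $\Sigma_{\bar U,\psi_\xi}$ if and only if its integral against $\psi_\xi^{-1}$ over some compact open subgroup of $\bar U$ vanishes.
Also, $\mathcal O$ is stable under $F^*$, since $\diag(tI,I)$ takes $\F_{\Phi,v,w}$ to a non-zero multiple of $\F_{\Phi(t\,\cdot),v,w}$.

We claim that $\xi=z\eta$ lies in $\mathcal O$ for every $z\ne0$.
For $p\in D$ the element $\diag(I,p)$ fixes $\psi_\xi$, and it takes $\mu_\xi(v,w)$ to $\mu_\xi(v,\sigma(p)w)$ times a power of $\abs{\det p}$.
If $\mu_\xi(v,w)\ne0$ then, $\Kir(\sigma)$ being irreducible, $\mu_\xi(v,\cdot)$ is a $U'$-equivariant embedding of $\Kir(\sigma)$ in $\Sigma_{\bar U,\psi_\xi}$.
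Since $\Kir(\sigma)_{U',\Psi}\ne0$, exactness shows that $\Sigma$ has non-zero coinvariants for the character
\[
\sm I0yu\mapsto\Psi(u)\psi(\tr z\eta y),\qquad u\in U',\ y\in\Mat_{mn}.
\]
After exchanging the two diagonal blocks, this is a character of the standard unipotent radical of type $(m,\dots,m,mn)$.
Its matrix $e$ has the $n$ subdiagonal blocks $I_m,\dots,I_m,z$, so that $e^n\ne0$.
By Lemma \ref{lem: image} this contradicts (S2) for $\Sp(\pi\nu^{m/2},2m)$. The claim follows.

The set of $z$ of norm $1$ is compact and $\mathcal O$ is an open cone. Hence $\mathcal O$ contains the support $z\eta+\operatorname{supp}\hat\Phi$ of $\widehat{\Phi_z}$ once $z$ is large.
For such $z$ the vector $M\F_{\Phi_z,v,w}$ has class $0$ in $\Sigma_{\bar U,\psi_\xi}$ for every $\xi$, and so it is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: key}]
For $\bv\in\swrz(\Mat_{m,mn})\otimes\sigma$, regarded as a $\sigma$-valued function, put $\bv^\sharp(g)=W_{\bv(\eta g)}(g)$.
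We must show that the functions $H^\Psi$ are the same as the functions $\bv^\sharp$.

Let $H(g)=\Phi(g)\sprod{\sigma(g)v}{v^\vee}$. Choose a compact open subgroup $K_0\subset D$ under which $H$ is left invariant, and let $w$ be as in \eqref{eq: delta}.
Pair the first factor of $M_{\sigma,\sigma}(m)\F_{\Phi_z,v,w}(w_{mn,mn})\in\sigma\otimes\sigma$ with $\sigma^\vee(-I)v^\vee$.
By \eqref{eq: Mform} we get a vector $\mathbf u(z)\in\sigma$ such that, for all $w^\vee\in\sigma^\vee$,
\[
\sprod{\mathbf u(z)}{w^\vee}=\int_GH(g)\psi(\tr z\eta g)\sprod w{\sigma^\vee(g)w^\vee}\abs{\det g}^s\ dg\ \Big|_{s=m}
\]
in the sense of analytic continuation. The function $\mathbf u$ is locally constant, and it is compactly supported by Lemma \ref{lem: vanish}.
Hence $\bv(x)=\int\mathbf u(z)\psi(-\tr zx)\ dz$ lies in $\swrz(\Mat_{m,mn})\otimes\sigma$.
For $\phi\in\swrz(\Mat_{m,mn})$, Fourier inversion expresses $\Phi(y)\phi(\eta y)$ as an integral of the $\Phi_z(y)$ which is a finite sum. Therefore
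\begin{equation}\label{eq: push}
\int\phi(x)\sprod{\bv(x)}{w^\vee}\ dx=\int_GH(g)\phi(\eta g)\sprod w{\sigma^\vee(g)w^\vee}\abs{\det g}^s\ dg\ \Big|_{s=m}.
\end{equation}

Fix $g_0\in G$ and $w_1\in\Kir(\sigma^\vee)$. Take $w^\vee=\sigma^\vee(g_0^{-1})w_1$, and let $\phi$ be the characteristic function of $\eta Kg_0$.
Here $K$ is a compact open subgroup of $G$ which fixes $w_1$ and $H(\cdot\,g_0)$, and for which $\bv$ is constant on $\eta Kg_0$.
By \eqref{eq: pair} and Lemma \ref{lem: cpt}, the integrand on the right-hand side of \eqref{eq: push} is now compactly supported in $G$, so we may put $s=m$ in it.
Using \eqref{eq: fibre}, \eqref{eq: delta} and the left invariance of $H$ under $K_0$, we obtain
\begin{align*}
\sprod{\sigma(g_0)\bv(\eta g_0)}{w_1}&=\int_DH(pg_0)\sprod w{\sigma^\vee(p)w_1}\ dp\\
&=\int_DH(pg_0)W_{w_1}(p)\ dp=\int_{U'\bs D}H^\Psi(pg_0)W_{w_1}(p)\ dp.
\end{align*}
The integrands are compactly supported, because $\abs{\det}$ is bounded below on the support of $W_{w_1}|_D$.
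By \eqref{eq: pair}, the left-hand side is $\int_{U'\bs D}\bv^\sharp(pg_0)W_{w_1}(p)\ dp$.
Since $W_{w_1}|_D$ is an arbitrary element of $\ind_{U'}^D\Psi^{-1}$, we conclude that $H^\Psi=\bv^\sharp$.

Conversely, let $\mathcal E$ be the space of those $\bv$ for which $\bv^\sharp$ is of the form $H^\Psi$.
It is stable under multiplication by locally constant functions and under $\bv\mapsto\sigma(g)\bv(\cdot\,g)$.
Thus $\{\bv(0):\bv\in\mathcal E\}$ is either $0$ or $\sigma$.
In the second case, for each $v\in\sigma$ some element of $\mathcal E$ is equal to $v$ near $0$.
Using the center we can make it equal to $v$ on any given compact set, and then $\mathcal E$ contains every $\phi\otimes v$.

It remains to find $\bv\in\mathcal E$ with $\bv(0)\ne0$. Take $v\in\Kir(\sigma)$ with $W_v(1)\ne0$ and a compact open subgroup $K_0\subset D$ fixing $v$.
By \eqref{eq: delta} for $\sigma^\vee$, the function $f(g)=\int_{K_0}W_v(kg)\ dk$ is a matrix coefficient of $\sigma$.
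Its restriction to $D$ is non-zero, and is compactly supported by Lemma \ref{lem: cpt}. Defining $f^\Psi$ on $D$ by the same formula as $H^\Psi$, we have
\[
0<\int_D\abs{f}^2\ dp=\int_Df\,\overline{W_v}\ dp=\int_{U'\bs D}f^\Psi\,\overline{W_v}\ dp.
\]
So $f^\Psi(p)\ne0$ for some $p\in D$. Let $H=\Phi f$ with $\Phi(0)=1$, and write $H^\Psi=\bv^\sharp$ by the first part.
For small $t\in F^*$ we have $H^\Psi(tp)=\omega_\sigma(t)f^\Psi(p)\ne0$, where $\omega_\sigma$ is the central character.
Thus $\bv(t\eta)\ne0$ for all small $t$, and $\bv(0)\ne0$.
\end{proof}

\section{Local zeta integrals}\label{sec: zeta}

Let $\pi$ and $\pi'$ be irreducible generic representations of degrees $n\ge n'\ge1$. Put $\sigma=\Sp(\pi,m)$, $\sigma'=\Sp(\pi',m)$, $G'=G_{mn'}$ and $l=m(n-n')$.
Let $W\in\Whit^\Psi(\sigma)$ and $W'\in\Whit^{\Psi^{-1}}(\sigma')$. For $n=n'$, the zeta integrals of \cite{LM} are
\[
Z(W,W',\phi,s)=\int_{U'\bs G}W(g)W'(g)\phi(\eta g)\abs{\det g}^s\ dg,\qquad\phi\in\swrz(\Mat_{m,mn}).
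\]
For $n>n'$ we follow \cite{JPSS} (the case $m=1$) and \cite{AKY} (the case $n'=n-1$) and take
\[
Z(W,W',s)=\int_{U'_{n'}\bs G'}W(\diag(h,I_l))W'(h)\abs{\det h}^{s-\frac l2}\ dh.
\]

\begin{theorem}\label{thm: main}
The zeta integrals converge absolutely for $\operatorname{Re}s\gg0$, and their linear span is
\[
L_m(s,\pi\times\pi')\,\C[q^{\pm s}].
\]
At every point, their maximal order of pole is equal to the order of the pole of $M_{\sigma,\sigma'^\vee}(s)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem: rallis} and Proposition \ref{prop: order}, it suffices to prove convergence and to identify the span with $\mathcal Y(\sigma,\sigma')$.
Right translation of the data shows that the span is an $R$-module.

First, $W'$ is $O(\abs{\det}^{-c})$ on any bounded set of matrices, for some $c$. (See \cite{Kap} for a more precise result.)
Indeed, on such a set $W'=H'^\Psi$ for some $H'\in\swrz(\sigma')$, by Theorem \ref{thm: key} with $\psi^{-1}$ in place of $\psi$.
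The function $H'$ satisfies a bound of this kind, and if $h$ and $uh$ are bounded then the entries of $u$ are $O(\abs{\det h}^{-1})$.
Consequently, for $H\in\swrz(\sigma)$ the integral
\begin{equation}\label{eq: mixed}
\int_{G'}H(\diag(h,I_l))W'(h)\abs{\det h}^{s-\frac l2}\ dh
\end{equation}
converges absolutely for $\operatorname{Re}s\gg0$.

If $n=n'$ then \eqref{eq: mixed} is $\int_{U'\bs G}H^\Psi W'\abs{\det}^s$.
By Theorem \ref{thm: key}, the zeta integrals converge and have the same span as the integrals \eqref{eq: mixed}.

Suppose that $n>n'$. By Theorem \ref{thm: key}, the functions $W(\diag(\cdot,I_l))$ are exactly the functions $H^\Psi(\diag(\cdot,I_l))$.
Let $U''$ be the group of elements of $U'$ of the form $\sm{I_{mn'}}*0*$. Then
\[
H^\Psi(\diag(h,I_l))=\int_{U'_{n'}}\tilde H(uh)\Psi(u)^{-1}\ du,\qquad\tilde H(h)=\int_{U''}H(u\diag(h,I_l))\Psi(u)^{-1}\ du.
\]
The last $l$ columns of $u\diag(h,I_l)$ are those of $u$, so the second integral is over a compact set independent of $h$.
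Hence $\tilde H(h)=H_1(\diag(h,I_l))$, where $H_1\in\swrz(\sigma)$ is a finite combination of left translates of $H$.
Conversely, every function $H_1(\diag(\cdot,I_l))$ is of the form $\tilde H$. For this, multiply $H_1$ by a suitable function of the last $l$ columns which is concentrated near those of the identity.
So again the zeta integrals converge and have the same span as the integrals \eqref{eq: mixed}.

It remains to show that the integrals \eqref{eq: mixed} generate $\mathcal Y(\sigma,\sigma')$.
Since $H$ is left invariant under an open subgroup, we may replace $W'$ in \eqref{eq: mixed} by its left average over a small compact open subgroup of $G'$.
This average is a matrix coefficient of $\sigma'$, so \eqref{eq: mixed} lies in $\mathcal Y(\sigma,\sigma')$.
In the other direction, the functionals $W'\mapsto\int_{G'}\varphi(g)W'(g)\ dg$, $\varphi\in\swrz(G')$, form a non-zero subrepresentation of $\sigma'^\vee$, and hence exhaust it.
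Thus every matrix coefficient of $\sigma'$ has the form $f'(h)=\int\varphi(g)W'(gh)\ dg$.
Substituting this in $Y(f,f',\Phi,s)$ and replacing $h$ by $g^{-1}h$, we get an $R$-linear combination of finitely many integrals \eqref{eq: mixed}.
\end{proof}

With Lemma \ref{lem: AT} we obtain the following, which contains the expectation stated in \cite[\S5.3]{LM}.

\begin{corollary}
If $\pi$ and $\pi'$ are approximately tempered, in particular if they are unitarizable, then the zeta integrals span the fractional ideal generated by $\prod_{i=0}^{m-1}L(s-i,\pi\times\pi')$.
\end{corollary}

\section{Invariant bilinear forms}\label{sec: forms}

Let $n=n'$. Following \cite[\S4]{LM}, put
\[
\Bil(W,W',s)=\int_{U'\bs D}W(p)W'(p)\abs{\det p}^s\ dp.
\]
By \eqref{eq: fibre}, this equals $Z(W,W',\phi,s+m)$ for a suitable $\phi$ concentrated near $\eta$.

\begin{theorem}\label{thm: forms}
Suppose that $L_m(s,\pi\times\pi')$ is holomorphic at $s=m$.
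Then $\Bil$ is holomorphic at $s=0$, and $\Bil(\cdot,\cdot,0)$ is a basis of the space of $D$-invariant bilinear forms on $\sigma\times\sigma'$.
\end{theorem}

We use the descent of Gelfand--Kazhdan and Bernstein--Zelevinsky, with several vectors in place of one.
For $0\le r\le k$ let $D_{k,r}=G_{k-r}\ltimes V$ be the subgroup of $G_k$ whose last $r$ rows are $(0\ I_r)$, where $V\simeq\Mat_{k-r,r}$.
We say that a bilinear form $B$ has weight $c$ if $B(px,px')=\abs{\det p}^cB(x,x')$ for all $p$ in the group.

\begin{lemma}\label{lem: descent}
Let $X$ and $X'$ be representations of $D_{k,r}$ which carry a non-zero bilinear form of weight $c$.
Then there exist $0\le r'\le\min(r,k-r)$ and $y\in\Mat_{r,r'}$ of rank $r'$ such that, for the character $\theta(v)=\psi(\tr((0\ y)v))$ of $V$,
the representations $X_{V,\theta}$ and $X'_{V,\theta^{-1}}$ of $D_{k-r,r'}$ carry a non-zero bilinear form of weight $c+r'$.
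\end{lemma}

\begin{proof}
The space $(X\otimes X')_V$ consists of the compactly supported sections of a $G_{k-r}$-equivariant sheaf on the dual group $\Mat_{r,k-r}$ of $V$.
Its stalk at $\theta$ is $X_{V,\theta}\otimes X'_{V,\theta^{-1}}$. The given form is a distribution of weight $c$ on this sheaf.
The action is algebraic, so by \cite[6.9 and 6.15]{BZ} some orbit carries a non-zero distribution of weight $c$.
Each orbit contains a point $(0\ y)$ as in the statement. Its stabilizer is $D_{k-r,r'}$, whose modulus character is $\abs{\det}^{r'}$.
The lemma follows from Frobenius reciprocity for compact induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: forms}]
Holomorphy follows from Theorem \ref{thm: main}.
The restriction of $\Bil(\cdot,\cdot,0)$ to $\Kir(\sigma)\times\sigma'$ is non-zero, and by (S1) it spans the $D$-invariant forms there.
So it suffices to show that $X=\sigma/\Kir(\sigma)$ and $\sigma'$ carry no non-zero $D$-invariant form. Note that $X_{U',\Psi}=0$, by (S1) and exactness.

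Suppose that there is such a form. Starting from $D=D_{mn,m}$, apply Lemma \ref{lem: descent} repeatedly until $r'=0$.
We get integers $m=r_1\ge\dots\ge r_t>0$ and $k=mn-\sum r_i\ge0$, and a character $\theta$ of the standard unipotent radical $U$ of type $(k,r_t,\dots,r_1)$.
The matrix $e$ of $\theta$ has subdiagonal blocks $0,y_{t-1},\dots,y_1$, where $y_i\in\Mat_{r_i,r_{i+1}}$ has rank $r_{i+1}$.
We also get a non-zero form on $X_{U,\theta}\times\sigma'_{U,\theta^{-1}}$ whose weight under $G_k$ is $r_2+\dots+r_t=mn-k-m$.

Suppose that $k=0$. Since $y_1\cdots y_{t-1}$ has rank $r_t$, we have $e^{t-1}\ne0$, and (S2) gives $t\le n$. Hence $t=n$ and $r_i=m$ for all $i$.
Then $U=U'$ and $\theta$ is conjugate to $\Psi$ under $D$, contrary to $X_{U',\Psi}=0$.

Suppose that $k>0$. The character $\theta$ is trivial on the unipotent radical of type $(k,mn-k)$, whose modulus character on $G_k$ is $\abs{\det}^{mn-k}$.
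So the form pulls back to a non-zero $G_k$-invariant form on $J_k(\sigma)\times J_k(\sigma'\nu^m)$.
Passing to composition factors, we find $\tau\in\Com(\sigma,\sigma'\nu^m)$ of degree $k$.
Lemma \ref{lem: common} and Proposition \ref{prop: order} give $o_m(m)\ge\kappa(\tau)>0$, contrary to the hypothesis.
\end{proof}

By Proposition \ref{prop: order} the hypothesis holds for $\pi'=\pi^\vee$.
This proves \cite[Conjecture 4.6]{LM}, and extends the invariant pairing of \cite[Proposition 4.3]{LM} from approximately tempered $\pi$ to all generic $\pi$.

\begin{corollary}\label{cor: bern}
For any irreducible generic $\pi$, every $D$-invariant bilinear form on $\sigma\times\sigma^\vee$ is $G$-invariant.
The form $\Bil(\cdot,\cdot,s)$ on $\sigma\times\sigma^\vee$ is holomorphic at $s=0$, and its value there is a non-zero $G$-invariant pairing.
\end{corollary}

\begin{example}
The hypothesis of Theorem \ref{thm: forms} cannot be dropped, so \cite[Conjecture 4.7]{LM} is false as stated.
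Let $\pi=\chi_1\times\dots\times\chi_n$ with distinct unitary characters $\chi_i$ and $n\ge2$, and let $\sigma'=\sigma^\vee\nu^{-m}$.
Then $\sigma$ is the product of the characters $\chi_i\circ\det$ of $G_m$, taken in any order. Let $\tau_i$ be the product with the $i$-th factor omitted.
By Frobenius reciprocity, $\sigma|_D$ maps onto $\bigoplus_i\tau_i\nu^{m/2}$ and $\sigma'|_D$ maps onto $\bigoplus_i\tau_i^\vee\nu^{-m/2}$, where $D$ acts through $G_{m(n-1)}$.
This gives $n$ linearly independent $D$-invariant forms on $\sigma\times\sigma'$.
\end{example}

\section{The case $n=m=2$}\label{sec: ex}

Let $m=2$ and $\pi=\pi'=\nu\times\nu^{-1}$, and put $\zeta(s)=(1-q^{-s})^{-1}$. Then $L(s,\pi\times\pi')=\zeta(s+2)\zeta(s)^2\zeta(s-2)$, so \eqref{eq: prod} has a pole at $s=2$.
In \cite[Example 5.13]{LM} it is left open whether the zeta integrals have this pole.

There is a single layer $\{\nu^{-1},\nu\}$. At an integer $s$, the four basis vectors of $E_\pi\otimes E_{\pi'}$ have degrees $s-2$, $s$, $s$ and $s+2$.
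The operator $T$ takes the first to the sum of the middle two, and each of the middle two to the last.
Thus $o_2(s)$ is the dimension in degree $1$ plus the dimension of the kernel of $T$ in degree $0$.
For $s=-2,-1,0,1,2,3$ this is $1,1,1,2,0,1$. By Theorem \ref{thm: main}, the greatest common divisor of the zeta integrals is
\[
\zeta(s+2)\zeta(s+1)\zeta(s)\zeta(s-1)^2\zeta(s-3)=\frac{L(s,\pi\times\pi')L(s-1,\pi\times\pi')}{\zeta(s)\zeta(s-2)}.
\]
In particular, the zeta integrals are holomorphic at $s=2$, and the bound \eqref{eq: prod} is not attained.

\end{document}
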